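\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\lrar}{\longrightarrow}
\newcommand{\stmod}{\operatorname{stmod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hExt}{\operatorname{\widehat{Ext}}}
\newcommand{\HHH}{\operatorname{H}}
\newcommand{\HHHH}{\operatorname{\hat{H}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Tate cohomology and Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field whose characteristic $p$ divides the order of a finite group
$G$. Carlson, Chebolu and Min\'a\v{c} proved that $\HHHH^*(G,M)$ is finitely
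generated over $\HHHH^*(G,k)$ for every finitely generated $kG$-module $M$
exactly when $G$ has $p$-rank one, and that in higher rank finite generation
fails for the endomorphism module of a non-projective periodic module. We give a
short proof based on Nakayama's lemma. It shows that in higher rank finite
generation fails for every periodic module with nonzero Tate cohomology. We also
shorten the proof of their theorem on regular elements, removing two of its
hypotheses, and show that their conjecture on support varieties fails for the
dihedral group of order $8$.
\end{abstract}

\maketitle

\section{Introduction}

Tate cohomology joins the homology and the cohomology of a finite group into one
theory, graded by all the integers. Among its first applications was the
description by Artin and Tate of the groups with periodic cohomology
\cite[Chapter XII]{CE}, in which periodicity appears as the existence of a unit
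of nonzero degree in the Tate cohomology ring. The purpose of this note is to
show that a question of finite generation comes down, very directly, to the
existence of such a unit.

Fix a finite group $G$ and a field $k$ whose characteristic $p$ divides $|G|$.
By the theorem of Golod, Venkov and Evens, the ordinary cohomology of a finitely
generated $kG$-module is finitely generated over $\HHH^*(G,k)$. Carlson, Chebolu
and Min\'a\v{c} \cite[Theorem 4.1]{CCM} proved that the analogue for Tate
cohomology holds if and only if $G$ has $p$-rank one. Their theorem also says
that if the $p$-rank is at least two, and $N$ is a non-projective periodic
module with $\HHH^*(G,N) \neq 0$, then $\hExt^*_{kG}(N,N)$ is not finitely
generated over $\HHHH^*(G,k)$. This is the theorem that we reprove. It was
offered as evidence for the following conjecture.

\begin{conj}[{\cite[Conjecture 1.1]{CCM}}] \label{conj}
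An indecomposable finitely generated $kG$-module $M$ with $\HHH^*(G,M) \neq 0$,
whose Tate cohomology is finitely generated over $\HHHH^*(G,k)$, has support
variety $V_G(M) = V_G(k)$.
\end{conj}

The proof in \cite{CCM} finds a cyclic shifted subgroup on which $N$ is not
projective, a step that rests on the theorems of Chouinard and Dade. It then
uses the work of Benson and Carlson \cite{BC} to see that restriction to this
shifted subgroup vanishes in negative degrees. Finally, it constructs a periodic
module as a tensor product of modules $L_\zeta$, by means of support varieties.
Nguyen \cite{Ng} later extended other parts of \cite{CCM} to symmetric Hopf
algebras, following the original methods. We know of no other proof of the
theorem.

None of these three steps is needed here. A periodicity isomorphism carries a
set of generators to a set of generators in higher degrees. Writing each set in
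terms of the other produces a unit of positive degree in $\HHHH^*(G,k)$, simply
because $\HHHH^0(G,k)$ is a field. The K\"unneth formula rules out such a unit
when $G$ contains $C_p \times C_p$. The argument applies to every periodic
module with nonzero Tate cohomology, so a permutation module can replace the
tensor product of the $L_\zeta$. For groups of $p$-rank one we rely, as does
\cite{CCM}, on the classical periodicity theorem.

The comparison of generators is the usual proof of Nakayama's lemma, carried out
in a graded ring. A related observation, that for a nonperiodic indecomposable
module a product of classes of opposite nonzero degrees lies in the radical of
the stable endomorphism ring, is used by Carlson \cite[Section 5]{Ca} to prove
nilpotence in negative cohomology.

Section \ref{sec:periodic} contains the whole proof of the theorem. The other
two sections are independent of it. In Section \ref{sec:regular} we give a short
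proof of a stronger form of \cite[Theorem 3.9]{CCM}, which was the other main
evidence for Conjecture \ref{conj}. Section \ref{sec:dihedral} gives a
counterexample to the conjecture itself.

All $kG$-modules are finitely generated, and $k$ need not be algebraically
closed. We write $R = \HHHH^*(G,k)$. This ring is graded commutative, and
$R^0 = k$ because $p$ divides $|G|$. We identify $\hExt^n_{kG}(L,M)$ with the
space $\uHom_{kG}(\Omega^n L, M)$ of maps in the stable category $\stmod(kG)$,
with products given by composition. Thus $\HHHH^*(G,M) = \hExt^*_{kG}(k,M)$ is a
right $R$-module, and the action agrees up to sign with the cup product. For
background see \cite{Be, Br}.

\section{Periodic modules} \label{sec:periodic}

We begin with the one calculation that the proof requires. It involves no group
theory. The degree of a homogeneous element $x$ is denoted $|x|$.

\begin{lemma} \label{lem:unit}
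Let $A$ be a $\bZ$-graded, graded commutative ring such that $A^0$ is a field.
If some nonzero finitely generated graded right $A$-module $T$ has an
automorphism $u$ of positive degree, then $A$ has a homogeneous unit of positive
degree.
\end{lemma}

\begin{proof}
Choose homogeneous generators $x_1, \dots, x_r$ of $T$, none of which can be
omitted. Replacing $u$ by a power, we may assume that $|u(x_j)| > |x_1|$ for all
$j$. The elements $u(x_j)$ also generate $T$, so we can write
\[
x_1 = \sum_j u(x_j)\,a_j, \qquad u(x_j) = \sum_i x_i\, b_{ij},
\]
with $a_j$ homogeneous of degree $|x_1| - |u(x_j)|$ and $b_{ij}$ homogeneous of
degree $|u(x_j)| - |x_i|$. Substitution gives
\[
x_1 = \sum_i x_i \Bigl( \sum_j b_{ij} a_j \Bigr).
\]
Since $x_1$ cannot be omitted, $b_{1j}a_j \neq 0$ for some $j$. This product
lies in the field $A^0$. Hence $b_{1j}$ is a unit, and its degree is positive.
\end{proof}

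A $kG$-module $M$ is \emph{periodic} if $\Omega^t M \cong M$ in $\stmod(kG)$ for
some $t > 0$. We recall the classical periodicity theorem
\cite[Theorem VI.9.7]{Br}: the group $G$ has $p$-rank one if and only if its
Sylow $p$-subgroups are cyclic or generalized quaternion, and in that case the
$p$-primary component of $\HHHH^*(G,\bZ)$, and therefore also $R$, has a
homogeneous unit of positive degree. It is used only in part (3) below.

Parts (2) and (3) of the next theorem contain \cite[Theorem 4.1]{CCM}.

\begin{thm} \label{thm:main}
Let $G$ be a finite group and $k$ a field whose characteristic $p$ divides
$|G|$.
\begin{enumerate}
\item If $G$ has $p$-rank at least two and $M$ is a periodic $kG$-module with
$\HHHH^*(G,M) \neq 0$, then $\HHHH^*(G,M)$ is not finitely generated over $R$.
\item If $G$ has $p$-rank at least two and $N$ is a non-projective periodic
$kG$-module, then $\hExt^*_{kG}(N,N) \cong \HHHH^*(G,\Hom_k(N,N))$ is not
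finitely generated over $R$.
\item The $R$-module $\HHHH^*(G,M)$ is finitely generated for every finitely
generated $kG$-module $M$ if and only if $G$ has $p$-rank one, that is, if and
only if its Sylow $p$-subgroups are cyclic or generalized quaternion.
\end{enumerate}
\end{thm}

\begin{proof}
(1) An isomorphism $\Omega^t M \to M$ is a unit of degree $t > 0$ in
$\hExt^*_{kG}(M,M)$. Left multiplication by it is an automorphism of degree $t$
of the right $R$-module $\HHHH^*(G,M)$. If this module were finitely generated,
Lemma \ref{lem:unit} would give a unit in $R^d$ for some $d > 0$. Its
restriction to a subgroup $E \cong C_p \times C_p$ would be a unit of
$\HHHH^*(E,k)$, so that $\HHHH^d(E,k) \cong \HHHH^0(E,k) = k$. But
$\HHHH^d(E,k) = \HHH^d(E,k)$ has dimension $d+1$ by the K\"unneth formula.

(2) The functor $N^* \otimes -$ is exact and preserves projectives, so it
commutes with $\Omega$ in $\stmod(kG)$. Hence
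$M = \Hom_k(N,N) \cong N^* \otimes N$ is periodic. Moreover,
$\HHHH^0(G,M) = \uHom_{kG}(N,N)$ contains the class of $\Id_N$, which is nonzero
as $N$ is not projective. Now apply (1).

(3) Suppose that $G$ has $p$-rank at least two. Let $C$ be a subgroup of order
$p$ and let $M = k_C^{\uparrow G}$. Inducing the exact sequence
$0 \to k \to kC \to kC \to k \to 0$ to $G$ shows that $M$ is periodic. By the
Eckmann--Shapiro lemma, $\HHHH^0(G,M) \cong \HHHH^0(C,k) = k$. So $\HHHH^*(G,M)$
is not finitely generated, by (1).

If $G$ has $p$-rank one, then $R$ has a unit of some degree $d > 0$. For any
$M$, the finite dimensional space $\bigoplus_{0 \leq n < d} \HHHH^n(G,M)$
therefore generates $\HHHH^*(G,M)$.
\end{proof}

\section{Modules annihilated by a regular element} \label{sec:regular}

We turn to modules whose support variety lies in the hypersurface
$V_G\langle \zeta \rangle$ defined by a regular element, that is, a non-zero
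divisor, $\zeta$ of $\HHH^*(G,k)$. Here $V_G(M)$ is the set of maximal ideals of
$\HHH^*(G,k)$ that contain the annihilator of $\Ext^*_{kG}(M,M)$.

We need two general facts, both of which are also used in \cite{CCM}. The first
is Tate duality \cite[XII.6]{CE}: the product
$R^n \times R^{-1-n} \to R^{-1} \cong k$ is a perfect pairing. Consequently, for
$\zeta \in R^d$, the multiplication maps
\begin{equation} \label{eq:dual}
R^{n-d} \xrightarrow{\ \zeta\ } R^n \qquad \text{and} \qquad
R^{-1-n} \xrightarrow{\ \zeta\ } R^{-1-n+d}
\end{equation}
are transposes of each other, up to sign. The second is due to Benson, Carlson
and Robinson \cite[Theorem 1.1]{BCR}: if $\HHHH^*(G,M) \neq 0$, then
$\HHHH^n(G,M) \neq 0$ for infinitely many negative $n$.

The next result is \cite[Theorem 3.9]{CCM} with two assumptions removed. We do
not require that products of classes of negative degree vanish, nor, for $p=2$,
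that $\zeta$ annihilate the cohomology of $L_\zeta$. The surjectivity of $\zeta$
in negative degrees, which we derive in the proof, is \cite[Lemma 3.5]{BC}. The
saving comes from applying it directly to the annihilator of $\HHHH^*(G,M)$.

\begin{thm} \label{thm:regular}
Let $\zeta$ be a homogeneous regular element of $\HHH^*(G,k)$. If $M$ is a
$kG$-module with $V_G(M) \subseteq V_G\langle \zeta \rangle$ and
$\HHHH^*(G,M) \neq 0$, then $\HHHH^*(G,M)$ is not finitely generated over $R$.
\end{thm}

\begin{proof}
By the Nullstellensatz, some power of $\zeta$ annihilates $\Ext^*_{kG}(M,M)$.
Replace $\zeta$ by this power, which is again regular. Then $\zeta$ annihilates
$\HHHH^*(G,M)$, on which it acts through its image in $\hExt^*_{kG}(M,M)$.

For $n < 0$ the second map in \eqref{eq:dual} is injective, so the first is
surjective. Thus every element of $R$ of negative degree is a multiple of
$\zeta$ and annihilates $\HHHH^*(G,M)$. If $\HHHH^*(G,M)$ had a finite set of
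homogeneous generators, it would therefore vanish below the least of their
degrees. This contradicts the theorem of Benson, Carlson and Robinson.
\end{proof}

\section{A module with finitely generated Tate cohomology}
\label{sec:dihedral}

In Theorem \ref{thm:regular} it is not enough to assume that $\zeta$ is not
nilpotent. The example showing this also disproves Conjecture \ref{conj}, even
for modules in the thick subcategory generated by $k$. We are not aware of an
earlier record of it.

Let $G$ be dihedral of order $8$ and let $k$ have characteristic $2$. The
cohomology ring is
\[
\HHH^*(G,k) = k[x,y,w]/(xy), \qquad |x| = |y| = 1, \quad |w| = 2,
\]
where $x$ and $y$ are the homomorphisms $G \to \mathbb{F}_2$ whose kernels are
the two Klein four subgroups (see \cite[Section IV.2]{AM}). Let $E$ be the
kernel of $x$.

\begin{prop} \label{prop:dihedral}
The module $M = k_E^{\uparrow G}$ is indecomposable, $\HHH^0(G,M) \neq 0$ and
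$V_G(M) \neq V_G(k)$. Nevertheless, $\HHHH^*(G,M)$ is generated over $R$ by two
elements.
\end{prop}

\begin{proof}
There is an exact sequence $0 \to k \to M \to k \to 0$ whose class is
$x \neq 0$. Hence $M$ is indecomposable and $\HHH^0(G,M) \neq 0$. Because $x$
restricts to zero on $E$, it annihilates
$\Ext^*_{kG}(M,M) \cong \Ext^*_{kE}(k,M)$. As $x$ is not nilpotent,
$V_G(M) \neq V_G(k)$.

We claim that for every integer $n$ the complexes
\[
R^{n-1} \xrightarrow{\ y\ } R^n \xrightarrow{\ x\ } R^{n+1}
\qquad \text{and} \qquad
R^{n-1} \xrightarrow{\ x\ } R^n \xrightarrow{\ y\ } R^{n+1}
\]
are exact. For $n \geq 0$ this holds because the annihilators of $x$ and $y$ in
$k[x,y,w]/(xy)$ are $(y)$ and $(x)$, respectively. For $n < 0$, by
\eqref{eq:dual}, each complex is dual to the other one with $n$ replaced by
$-1-n \geq 0$. This proves the claim.

So the kernel of multiplication by $x$ on $R$ is $yR$. Multiplication by $x$ is
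the connecting homomorphism for $0 \to k \to M \to k \to 0$, and the long exact
sequence gives an exact sequence of $R$-modules
\[
0 \lrar R/xR \lrar \HHHH^*(G,M) \lrar yR \lrar 0 .
\]
Both end terms are cyclic.
\end{proof}

\end{document}
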